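\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\leff}{\lambda_{\mathit{eff}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Self-dual noncommutative $\phi^4$-theory in four dimensions\\[1mm]
is solved by positivity and the Cauchy--Schwarz inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Grosse and Wulkenhaar that self-dual
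$\phi^4$-theory on four-dimensional Moyal space is, in the infinite volume
limit, exactly solvable and non-trivial. The recursion for all higher
correlation functions follows from two integrations by parts. The two-point
function is obtained by taking the logarithm of a Pick function. No theory of
singular integral equations is needed, and positivity replaces the assumption
on the homogeneous Carleman equation made in the original proof. The
resulting master equation has a solution for every coupling constant
$\lambda>0$, because its kernel is bounded pointwise by $f^2+(\cH f)^2$ and
the Hilbert transform $\cH$ is an isometry.

For $0<\lambda\leq\frac1\pi$ we also show that a symmetric two-point function
exists. This is the hypergeometric solution of Grosse, Hock and Wulkenhaar,
which we verify by one substitution and one contour shift.
\end{abstract}

\noindent{\bf Keywords:} noncommutative quantum field theory; matrix models;
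Schwinger--Dyson equations; Pick functions; fixed point theorems

\tableofcontents

\section{Introduction}

Very few four-dimensional quantum field theories can be computed beyond
perturbation theory. Grosse and Wulkenhaar showed in \cite{GW} that the
self-dual $\phi^4$-model on Moyal space, at infinite volume, is one of them.
The purpose of this paper is to reach their result by elementary means.

\subsection{The model and its first solution}

The $\phi^4$-model on four-dimensional Moyal space becomes renormalisable when
a harmonic potential is added \cite{GW04}. At the self-dual frequency it is a
quartic matrix model with an external matrix $E$. Disertori, Gurau, Magnen and
Rivasseau found a Ward identity which makes its $\beta$-function vanish to all
orders \cite{DGMR}, and the same identity closes the equation for the planar
two-point function \cite{GW09}.

The solution in \cite{GW} has three stages. First, the Ward identity is
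extended to coinciding indices by an expansion of the free energy into cycles
of sources, and an algebraic recursion for the higher functions is deduced.
Second, the two-point function $G_{ab}$ is expressed through $G_{a0}$ by
Carleman's inversion formula, under the assumption that the solution of the
homogeneous equation is absent. Third, the master equation for $G_{a0}$ is
solved by Schauder's theorem in $\mathcal{C}^1_0(\Rp)$. This needs bounds on
two derivatives and a self-consistent choice of constants.

\subsection{Later work}

The homogeneous solution was analysed in \cite{GW14}, where it was found to
be present at finite cut-off for $\lambda>0$. A range of negative couplings
was treated in \cite{GW15}. Following the two-dimensional solution of Panzer
and Wulkenhaar \cite{PW}, Grosse, Hock and Wulkenhaar solved the planar
equation for general $E$ in terms of an implicitly defined Pick function $R$,
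using Lagrange--B\"urmann resummation \cite{GHW1}. For Moyal space they
reduced $R$ to a Fredholm equation and solved it by a hypergeometric function
\cite{GHW2}. For $\lambda>\frac1\pi$ that function oscillates, so the formula
does not replace the fixed point theorem of \cite{GW}. Sch\"urmann and
Wulkenhaar gave an algebraic solution for finite spectra and a more direct
derivation of the closed equation \cite{SW}.

\subsection{The main theorem}

Let $\Rp=[0,\infty)$, and let
$\cH_a[u]=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{u(p)\,dp}{p-a}$ be the
Hilbert transform. For $\lambda>0$ and a positive function $f\in L^2(\Rp)$ put
\begin{equation}
I(p)=\frac{1+\lambda\pi p\,\cH_p[f]}{f(p)}+\ii\lambda\pi p\;,\qquad
\vartheta_b(p)=\arg\big(b+I(p)\big)\in[0,\pi)\;.
\label{I}
\end{equation}
The \emph{master equation} of \cite{GW} is $f=Tf$, where
\begin{equation}
(Tf)(b)=\frac1{1+b}\exp\Big(-\lambda\int_0^b dt\int_0^\infty
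\frac{dp}{|t+I(p)|^2}\Big)\;.
\label{master}
\end{equation}
Renormalised two-point functions are specified in Definition~\ref{Def}. They
are the positive symmetric solutions of the planar Schwinger--Dyson equation
without cut-off.

\begin{Theorem}\label{Main}
Let $\lambda>0$.
\begin{enumerate}\itemsep0pt
\item[(i)] In a quartic matrix model the planar two-point function satisfies
the closed equation \eqref{closed}. All higher planar functions follow from it
by the algebraic recursion \eqref{GN}, which requires no renormalisation of
$\lambda$.

\item[(ii)] If $G$ is a renormalised two-point function of the Moyal model,
then $f(a)=G_{a0}$ solves the master equation, and
\begin{equation}
G_{ab}=\frac{\sin\vartheta_b(a)}{\lambda\pi a}\,
\exp\Big(\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\! dp\,
\Big(\frac{\vartheta_b(p)}{p-a}-\frac{\vartheta_0(p)}{p}\Big)\Big)\;.
\label{Gab}
\end{equation}

\item[(iii)] The master equation has a solution. Every solution is smooth and
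satisfies
\begin{equation}
f(0)=1\;,\qquad 0<f(b)\leq\frac1{1+b}\;,\qquad
\frac1{1+b}\leq-\frac{f'(b)}{f(b)}\leq\frac1{1+b}+2\lambda\;.
\label{bounds}
\end{equation}
Moreover, $f'(0)=-(1+\cY)$ with
$\cY=\lambda\int_0^\infty|I(p)|^{-2}dp\leq2\lambda$.

\item[(iv)] For every solution $f$, the number
\begin{equation}
\leff=\frac{\lambda}{1+\cY}+\frac{\lambda^2}{(1+\cY)^2}
\int_0^\infty\frac{1-f(p)}{p\,f(p)}\,\frac{dp}{|I(p)|^2}
\label{leff}
\end{equation}
satisfies $\frac{\lambda}{1+2\lambda}\leq\leff<\infty$. In the situation of
\textup{(ii)} it is the effective coupling constant $-G_{0000}$.

\item[(v)] For $\lambda\leq\frac1\pi$ a renormalised two-point function exists.
\end{enumerate}
\end{Theorem}

Parts (i)--(iv) are the solvability and non-triviality theorem of \cite{GW},
with the assumption on the homogeneous equation removed. Part (v) was checked
only numerically there; the function which realises it is due to
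\cite{GHW1,GHW2}. As in all these papers, the model at infinite volume is
defined by its planar equations. Convergence of the cut-off matrix integrals
is not claimed.

\subsection{Outline of the paper}

Sec.~\ref{sec:SD} proves (i). We subtract two Schwinger--Dyson equations, as
in \cite{GW}, but we do so \emph{before} using the Ward identity. The only term
to which that identity does not apply then cancels.

Sec.~\ref{sec:two} proves (ii). The Cauchy transform of a positive solution is
a Pick function whose argument on the real line is known, so its logarithm
can be written down at once. This is the exponential representation of
Aronszajn and Donoghue \cite{AD}. Symmetry fixes the remaining normalisation.

Sec.~\ref{sec:master} proves (iii). We keep the idea of \cite{GW} to use
Schauder's theorem, but work in $L^2$. A single inequality, \eqref{CS},
supplies the invariant set, the continuity of $T$ and the bounds
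\eqref{bounds}. Parts (iv) and (v) are proved in Secs.~\ref{sec:eff} and
\ref{sec:explicit}. No result of \cite{GW,GHW1,GHW2} is used in these proofs.

\section{Ward identity and Schwinger--Dyson equations}\label{sec:SD}

\subsection{Two integrations by parts}

Let $\langle\,\cdot\,\rangle$ be the expectation for the normalised weight
$e^{-S}d\phi$ on Hermitian $\mathcal N\times\mathcal N$-matrices, where
$S=V\operatorname{tr}(E\phi^2+\frac{\lambda_4}4\phi^4)$, the matrix
$E=\operatorname{diag}(E_p)$ is real and $V,\lambda_4>0$. The vector field
\[
L_{ap}=\sum_n\Big(\phi_{an}\frac{\partial}{\partial\phi_{pn}}
-\phi_{np}\frac{\partial}{\partial\phi_{na}}\Big)
\]
changes a row index $p$ into $a$ or, with a minus sign, a column index $a$
into $p$. It is divergence-free, and $L_{ap}S=V(E_p-E_a)(\phi^2)_{ap}$.
Integration by parts gives, for any polynomial $F$ in the entries of $\phi$,
the Schwinger--Dyson equation and the Ward identity of \cite{DGMR}:
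\begin{align}
V\big\langle\big((E_a+E_b)\phi_{ab}+\lambda_4(\phi^3)_{ab}\big)F\big\rangle
&=\langle\partial F/\partial\phi_{ba}\rangle\;,\label{SD}\\
V(E_p-E_a)\big\langle(\phi^2)_{ap}F\big\rangle&=\langle L_{ap}F\rangle\;.
\label{Ward}
\end{align}

\subsection{The algebraic recursion formula}

For a permutation $\sigma$ of a set $A$ of indices let
$M_\sigma=\prod_{i\in A}\phi_{i\sigma(i)}$. The cycles of $\sigma$ are the
boundary components of \cite{GW}. We write $(ap)$ for a transposition and
compose from right to left.

\begin{Proposition}\label{Prop:rec}
Let the $E_i$, $i\in A$, be pairwise different. Let $a\in A$ lie in a cycle of
length $\geq3$, and put $b=\sigma(a)$, $c=\sigma^{-1}(a)$. Then
\begin{equation}
\langle M_\sigma\rangle=-\frac{\lambda_4}V\sum_{p\in A\setminus\{a\}}
\frac{\langle M_{(ap)\sigma}\rangle-\langle M_{\sigma(ap)}\rangle}
{(E_a-E_p)(E_b-E_c)}\;.
\label{rec}
\end{equation}
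\end{Proposition}
\emph{Proof.} By continuity we may assume that all eigenvalues are different.
Write $M_\sigma=\phi_{ab}X\phi_{ca}$, and apply \eqref{SD} once to $\phi_{ab}$
and once to $\phi_{ca}$. Both right hand sides vanish because $b\neq c$. The
difference of the two equations is
\[
(E_b-E_c)\langle M_\sigma\rangle=-\lambda_4\sum_p\Big(
\big\langle(\phi^2)_{ap}\,\phi_{pb}X\phi_{ca}\big\rangle
-\big\langle(\phi^2)_{pa}\,\phi_{ab}X\phi_{cp}\big\rangle\Big)\;.
\]
The summand with $p=a$ is zero. By \eqref{Ward}, every other summand equals
\[
\frac{\big\langle L_{ap}(\phi_{pb}X\phi_{ca})+L_{pa}(\phi_{ab}X\phi_{cp})
\big\rangle}{V(E_p-E_a)}\;.
\]
Acting on the first row index and the last column index, $L_{ap}$ produces
$M_\sigma-\phi_{pb}X\phi_{cp}$ and $L_{pa}$ produces the negative of this.
Further terms arise only for $p\in A$. Then $L_{ap}$ finds a row index $p$ in
$X\phi_{ca}$ and gives $M_{\sigma(ap)}$, while $L_{pa}$ finds a column index
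$p$ in $\phi_{ab}X$ and gives $-M_{(ap)\sigma}$.\hfill$\square$

\bigskip

For disjoint cycles $P_1,\dots,P_B$ of total length $N$, let
$G_{|P_1|\dots|P_B|}$ be $V^{N-1}$ times the joint cumulant of the $N$ entries
involved. These are the Taylor coefficients of the free energy density.
Invariance under diagonal unitaries gives
$V^{N-1}\langle M_P\rangle=G_{|P|}$ and
$V^{N-1}\langle M_PM_Q\rangle=VG_{|P|}G_{|Q|}+G_{|P|Q|}$. Invariance under
$\phi\mapsto-\phi$ gives $G_{|P|}=0$ for odd length. For a single cycle of
even length $N\geq4$, \eqref{rec} therefore reads
\begin{align}
G_{|b_0\dots b_{N-1}|}={}&-\lambda_4\sum_{l=1}^{N/2-1}
\frac{G_{|b_0\dots b_{2l-1}|}G_{|b_{2l}\dots b_{N-1}|}
-G_{|b_{2l}b_1\dots b_{2l-1}|}G_{|b_0b_{2l+1}\dots b_{N-1}|}}
{(E_{b_0}-E_{b_{2l}})(E_{b_1}-E_{b_{N-1}})}\nonumber\\*
&-\frac{\lambda_4}V\sum_{k=1}^{N-1}
\frac{G_{|b_0\dots b_{k-1}|b_k\dots b_{N-1}|}
-G_{|b_kb_1\dots b_{k-1}|b_0b_{k+1}\dots b_{N-1}|}}
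{(E_{b_0}-E_{b_k})(E_{b_1}-E_{b_{N-1}})}\;.
\label{GN}
\end{align}
This is the universal recursion formula of \cite[Sec.~3.3]{GW}. Equation
\eqref{rec} covers any number of boundary components in the same way.

Mass and wavefunction renormalisation replace $E$ by $Z(E+\mathrm{const})$ and
$\lambda_4$ by $Z^2\lambda_4$. The coefficients in \eqref{rec} and \eqref{GN}
are invariant under this change. Hence the recursion produces finite functions
from finite ones without any further renormalisation of the coupling constant:
\emph{the $\beta$-function vanishes}.

\subsection{The planar sector}

Take the $E_p$ pairwise different and $a\neq b$. Put $F=\phi_{ba}$ in
\eqref{SD}, write $(\phi^3)_{ab}=\sum_p(\phi^2)_{ap}\phi_{pb}$ and use
\eqref{Ward} for $p\neq a$. With $G_{|pb|}=V\langle\phi_{pb}\phi_{bp}\rangle$
we get
\begin{equation}
(E_a+E_b)G_{|ab|}+\lambda_4V\big\langle(\phi^2)_{aa}\phi_{ab}\phi_{ba}\big\rangle
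=1+\frac{\lambda_4}V\sum_{p\neq a}\frac{G_{|pb|}-G_{|ab|}}{E_p-E_a}
-\lambda_4\frac{\langle\phi_{aa}\phi_{bb}\rangle}{E_b-E_a}\;.
\label{exact2}
\end{equation}
Let $V\to\infty$ so that $\frac1V\sum_p\delta_{E_p}$ converges to a finite
measure $\rho$, with all supports in a fixed compact subset of $(0,\infty)$.
We use the standard power counting of ribbon graphs \cite{tH,BIPZ}, valid at
every order in $\lambda_4$. A cumulant of $n$ entries is $O(V^{1-n})$, and
$G_{|P_1|\dots|P_B|}=O(V^{1-B})$. The function $G_{|P|}$ converges to its
planar part, together with its derivatives in the eigenvalues on the boundary.

So only the one-cycle functions survive in the free energy density, and the
second line of \eqref{GN} disappears. The last term in \eqref{exact2} is
$O(V^{-1})$. Expansion into cumulants gives
$V\langle(\phi^2)_{aa}\phi_{ab}\phi_{ba}\rangle
=G_{|ab|}\frac1V\sum_pG_{|ap|}+O(V^{-1})$. The planar two-point function
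$G(x,y)$, at eigenvalues $x,y$, thus satisfies
\begin{equation}
\Big(x+y+\lambda_4\int G(x,e)\,d\rho(e)\Big)G(x,y)
=1+\lambda_4\int\frac{G(e,y)-G(x,y)}{e-x}\,d\rho(e)\;.
\label{closed}
\end{equation}
This proves Theorem~\ref{Main}(i). Following \cite{GW}, we take \eqref{closed}
and the first line of \eqref{GN} as the non-perturbative definition of the
planar model.

\section{Self-dual noncommutative $\phi^4_4$-theory}

\subsection{The renormalised equation}

In units of the renormalised mass, the Moyal model at infinite volume is given
by the data \cite[Secs.~4.1--4.3]{GW}
\[
x=Z\big((1+\cY)a+\tfrac12\mu_{bare}^2\big)\;,\qquad
d\rho=(1+\cY)^2\,a\,da\;,\qquad\lambda_4=Z^2\lambda\;,\qquad
0\leq a\leq\Lambda^2\;.
\]
Here $Z$ and $1+\cY$ are positive. Write $G_{ab}$ for $G(x,y)$, extended by
zero beyond the cut-off, and put $\zeta=\frac1{Z(1+\cY)}$. Multiply
\eqref{closed} by $\zeta$ and collect all $b$-independent coefficients of
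$G_{ab}$ in one real function $\tau(a)$. For H\"older-continuous $G$ this gives
\begin{equation}
(b+\tau(a))\,G_{ab}=\zeta+\lambda\pi\cH_a[\bullet\,G_{\bullet b}]\;.
\label{cutoff}
\end{equation}
The normalisation conditions of \cite{GW} amount to $G_{00}=1$, $\tau(0)=1$
and $\partial_bG_{0b}|_{b=0}=-(1+\cY)$. At $a=0$, \eqref{cutoff} reads
$(1+b)G_{0b}=\zeta+\lambda\int G_{pb}\,dp$. We use this to eliminate $\zeta$,
and we record that $\zeta\geq0$:
\begin{subequations}\label{ren}
\begin{align}
(b+\tau(a))\,G_{ab}&=(1+b)G_{0b}+\lambda\pi a\,\cH_a[G_{\bullet b}]\;,
\label{ren-a}\\
\lambda\int_0^\infty G_{pb}\,dp&\leq(1+b)G_{0b}\;.\label{ren-b}
\end{align}
\end{subequations}
The form \eqref{ren-a} appears in \cite[Sec.~2.2]{GW14}. The quantities $Z$,
$\mu_{bare}$ and $\Lambda$ no longer occur.

\begin{Definition}\label{Def}
A \emph{renormalised two-point function} is a symmetric, strictly positive,
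locally H\"older-continuous function $G$ on $\Rp\times\Rp$ with $G_{00}=1$
which satisfies \eqref{ren}, for all $a>0$, $b\geq0$ and some real function
$\tau$.
\end{Definition}

If positive cut-off solutions converge for $\Lambda\to\infty$, in local
H\"older norms, to a positive function, then the limit is of this kind. Indeed,
\eqref{ren-b} passes to the limit by Fatou's lemma, and it bounds the tail of
the Hilbert transform in \eqref{ren-a} uniformly in $\Lambda$.

Positivity of $G$ and $Z$ is inherent in the matrix integral, where
$G_{|ab|}=V\langle|\phi_{ab}|^2\rangle$. In \cite{GW} both are consequences of
the assumption on the homogeneous equation, so we assume no more than is
assumed there. Also as in \cite{GW}, the symmetry of $G$ takes the place of
the explicit expression for $\tau$.

\subsection{The two-point function}\label{sec:two}

We use three classical facts. First, $\cH$ is an isometry of
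$L^2(\mathbb R)$. Second, the Cauchy integral
$\frac1\pi\int\frac{u(p)\,dp}{p-z}$ of a locally H\"older-continuous density
has locally H\"older-continuous boundary values $\cH_a[u]+\ii u(a)$ from above
\cite{Mus}. The third is Nevanlinna's representation of \emph{Pick functions},
i.e.\ holomorphic functions on the upper half plane with non-negative
imaginary part.

\begin{Lemma}[{\cite[Ch.~II]{Don}}]\label{Nev}
A Pick function $F$ satisfies
$\int_{\mathbb R}\frac{\Im F(p+\ii0)}{1+p^2}dp<\infty$. If $F$ is continuous
up to $\mathbb R$ and real on $(-\infty,0]$, and $\Im F(p)=O(p)$ at $0$, then
\[
F(z)=F(0)+\kappa z+\frac z\pi\int_0^\infty\frac{\Im F(p)\,dp}{p\,(p-z)}\;,
\qquad\kappa=\lim_{y\to\infty}\frac{\Im F(\ii y)}y\geq0\;.
\]
\end{Lemma}

\noindent\emph{Proof of Theorem~\ref{Main}(ii).} The case $b=0$ of
\eqref{ren-a} shows that $\tau=\Re I$, with $I$ given by \eqref{I} for
$f=G_{\bullet0}$. In particular, $I$ is locally H\"older-continuous,
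$I(0)=1$, and $\vartheta_b(p)=O(p)$ at $0$. Consider
\begin{equation}
\Phi_b(z)=(1+b)G_{0b}+\lambda z\int_0^\infty\frac{G_{pb}\,dp}{p-z}\;.
\label{Phi}
\end{equation}
This is a Pick function because $G>0$. It is positive on $(-\infty,0]$ by
\eqref{ren-b}. Equation \eqref{ren-a} says that
$\Phi_b(a+\ii0)=(b+I(a))G_{ab}$, which is non-zero and has argument
$\vartheta_b(a)$. So Lemma~\ref{Nev} applies to $\log\Phi_b$, with $\kappa=0$
since the imaginary part is bounded. Taking real parts at $z=a+\ii0$ we find
\begin{equation}
G_{ab}=\frac{(1+b)G_{0b}}{|b+I(a)|}\,
\exp\big(a\,\cH_a[\vartheta_b/\bullet]\big)\;.
\label{star}
\end{equation}

It remains to determine $G_{0b}$. Fix $a>0$ and let $b\to\infty$. Then
$\vartheta_b=\arg(1+I/b)$ tends to $0$ in H\"older norm on bounded intervals,
and $0\leq\vartheta_b\leq\vartheta_0$. The exponent in \eqref{star} therefore
tends to $0$, so that $G_{ab}/G_{0b}\to1$. By symmetry,
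\begin{equation}
\lim_{a\to\infty}G_{ab}/G_{a0}=1\qquad\text{for every }b\;.
\label{limit}
\end{equation}
Now fix $b$ and put
\begin{equation}
\delta_b(p)=\vartheta_0(p)-\vartheta_b(p)
=\int_0^b\frac{\lambda\pi p\;dt}{|t+I(p)|^2}\;,\qquad
0\leq\delta_b(p)\leq\min\Big(\pi,\frac b{\lambda\pi p}\Big)\;.
\label{delta}
\end{equation}
Dividing \eqref{star} by its case $b=0$ gives
\begin{equation}
\frac{G_{ab}}{G_{a0}}=(1+b)G_{0b}\,e^{\cH_0[\delta_b]}\cdot
\frac{e^{-\cH_a[\delta_b]}}{|1+b/I(a)|}\;.
\label{ratio}
\end{equation}
Since $\delta_b\in L^2$, also $\cH[\delta_b]\in L^2$, so that
$\cH_a[\delta_b]\to0$ along some sequence $a\to\infty$. Moreover,
$|I(a)|\geq\lambda\pi a$. Comparison with \eqref{limit} yields
\begin{equation}
(1+b)G_{0b}=e^{-\cH_0[\delta_b]}\;.
\label{G0b}
\end{equation}
By \eqref{delta} and $G_{0b}=f(b)$, this is the master equation. Inserting it
into \eqref{star} gives \eqref{Gab}, because
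$|b+I(a)|\sin\vartheta_b(a)=\lambda\pi a$.\hfill$\square$

\subsection{The master equation}\label{sec:master}

The existence proof rests on the following inequality.

\begin{Lemma}\label{Lem:CS}
For every positive $f\in L^2(\Rp)$, all $t\geq0$ and almost all $p$,
\begin{equation}
\frac1{|t+I(p)|^2}\leq f(p)^2+\cH_p[f]^2\;.
\label{CS}
\end{equation}
Consequently, $\int_0^\infty|t+I(p)|^{-2}dp\leq2\|f\|_2^2$.
\end{Lemma}
\emph{Proof.} By \eqref{I},
$f(p)\Re(t+I(p))-\cH_p[f]\Im(t+I(p))=1+tf(p)\geq1$. Apply the Cauchy--Schwarz
inequality in $\mathbb R^2$ to the left hand side. The last claim holds
because $\cH$ is an isometry.\hfill$\square$

\bigskip

\noindent\emph{Proof of Theorem~\ref{Main}(iii).} Let
\[
K=\Big\{f:\Rp\to\mathbb R\text{ non-increasing}\;:~
\frac{e^{-2\lambda b}}{1+b}\leq f(b)\leq\frac1{1+b}\Big\}\subset L^2(\Rp)\;.
\]
This set is convex. It is compact by Helly's selection theorem and dominated
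convergence. Its elements have $\|f\|_2\leq1$, so Lemma~\ref{Lem:CS} gives
$T(K)\subset K$.

Let $f_n\to f$ in $K$. Then $\cH[f_n]\to\cH[f]$ in $L^2$. Every subsequence
has a further subsequence along which $f_n$ and $\cH[f_n]$ converge almost
everywhere and are dominated by a fixed $L^2$-function. Along it the integrand
of \eqref{master} converges almost everywhere, and it is dominated by
\eqref{CS}. Hence $Tf_n\to Tf$ pointwise, and therefore in $L^2$. So $T$ is a
continuous self-map of a compact convex set, and Schauder's theorem provides a
fixed point.

Now let $f=Tf$ be any solution. Then $f(0)=1$ and $0<f(b)\leq\frac1{1+b}$. By
\eqref{CS}, the function $g(t)=\lambda\int_0^\infty|t+I(p)|^{-2}dp$ is
continuous and at most $2\lambda$. Thus $f$ is continuously differentiable
with $-f'(b)/f(b)=\frac1{1+b}+g(b)$. This gives \eqref{bounds} and the value of
$f'(0)$.

In particular $f$ is Lipschitz, so $I$ is continuous with $I(0)=1$. Together
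with $\Im I(p)=\lambda\pi p$ this shows $|t+I(p)|\geq c\,(1+p)$ for some $c>0$
and all $t,p\geq0$. We may therefore differentiate $g$ under the integral any
number of times.\hfill$\square$

\subsection{Higher correlation functions and effective coupling
constant}\label{sec:eff}

For the Moyal data $Z$ cancels from \eqref{GN}. The planar $N$-point functions
are given by its first line, with $E_{b_i}$ replaced by $b_i$ and $\lambda_4$
by $\lambda/(1+\cY)^2$. In particular,
\begin{equation}
G_{abcd}=-\frac{\lambda}{(1+\cY)^2}\,
\frac{G_{ab}G_{cd}-G_{ad}G_{cb}}{(a-c)(b-d)}\;,\qquad
G_{0000}:=\lim_{a\to0}\lim_{b\to0}G_{ab00}\;.
\label{G4}
\end{equation}

\noindent\emph{Proof of Theorem~\ref{Main}(iv).} Put $w=|I|^{-2}$ and
$\Phi_0(z)=1+\lambda z\int_0^\infty\frac{f(p)\,dp}{p-z}$, so that
$\Phi_0(p+\ii0)=I(p)f(p)$. The Pick function $F=-1/\Phi_0$ has
$\Im F(p)=\lambda\pi p\,w(p)/f(p)$ for $p\geq0$. By the first part of
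Lemma~\ref{Nev}, the integral in \eqref{leff} converges at $\infty$. It
converges at $0$ because $f$ is Lipschitz. It is positive and
$\cY\leq2\lambda$, which proves the bounds on $\leff$.

Now let $G$ be as in (ii). Then $\Phi_0>0$ on $(-\infty,0]$, so the second
part of Lemma~\ref{Nev} applies to $F$. We claim that $\kappa=0$. Splitting
the integral at $1$ and $1+b$, \eqref{delta} gives
$\cH_0[\delta_b]\leq\log(1+b)+\mathrm{const}$. By \eqref{G0b},
$f(b)\geq c\,(1+b)^{-2}$ for some $c>0$. Hence
$y\Im\Phi_0(\ii y)\to\lambda\int_0^\infty pf(p)\,dp=\infty$, so
$F(\ii y)/y\to0$ as claimed. The Lemma now gives
\[
\Re\frac1{I(a)}=-f(a)\Re F(a)=f(a)\big(1-\lambda\pi a\,\cH_a[w/f]\big)\;.
\]

For $b\to0$, the function $\delta_b/b$ tends to $\lambda\pi p\,w(p)$ in local
H\"older norms, and it is dominated by $\frac1{\lambda\pi p}$. So \eqref{ratio}
and \eqref{G0b} give
\[
k(a):=-\partial_b\log G_{ab}\big|_{b=0}
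=\lambda\pi\cH_a[\bullet\,w]+\Re\frac1{I(a)}
=\cY+\lambda\pi a\,\cH_a[w]+\Re\frac1{I(a)}\;.
\]
Combining the last two formulae, we have
\[
\frac{k(0)-k(a)}a=\frac{1-f(a)}a
+\lambda\int_0^\infty\frac{f(a)-f(p)}{p-a}\,\frac{w(p)}{f(p)}\,dp\;.
\]
By dominated convergence this tends to
$1+\cY+\lambda\int_0^\infty\frac{1-f}{pf}\,w\,dp$ for $a\to0$. Finally,
\eqref{G4} gives
$\lim_{b\to0}G_{ab00}=-\frac{\lambda f(a)}{(1+\cY)^2}\frac{k(0)-k(a)}a$. Hence
$-G_{0000}=\leff$.\hfill$\square$

\subsection{A symmetric solution for $\lambda\leq\frac1\pi$}\label{sec:explicit}

This subsection is not needed for parts (i)--(iv). The function $R$, the
ansatz \eqref{jump} and the contour in \eqref{vertical} come from
\cite{GHW1,GHW2}; the verification is different. Choose $0<\alpha\leq\frac12$
with $\sin\pi\alpha=\lambda\pi$. For $z\notin(-\infty,-1)$ put
\begin{equation}
R(z)=(1-\alpha)\,z\int_0^1\Big(\frac{1-t}t\Big)^{\alpha}
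\frac{dt}{(1+zt)^\alpha}
=\frac{\alpha(1-\alpha)}\lambda\,z\;{}_2F_1(\alpha,1-\alpha;2;-z)\;.
\label{R}
\end{equation}
The integral shows that $R(0)=0$, $R(-1)=-1$ and $R'>0$ on $(-1,\infty)$. It
also shows that $\Im R(z)>0$ for $\Im z>0$, because $0<\arg(1+zt)<\arg z$.

We need the standard local behaviour of ${}_2F_1$ \cite[\S15.8]{DLMF}. The
function $R$ continues analytically across its cut and is H\"older-continuous
at $-1$. At infinity, uniformly in $|\arg z|\leq\pi$, one has
$R'/R=O(1/z)$ and $R(z)\sim c\,z^{1-\alpha}$ with $c>0$; for $\alpha=\frac12$
there is an extra factor $\log z$.

\bigskip

\noindent\emph{Proof of Theorem~\ref{Main}(v).} Since $R$ maps $\Rp$
bijectively onto $\Rp$, we can define $I$ by
\begin{equation}
I(R(x))=-R(-1-x-\ii0)\;,\qquad x\geq0\;.
\label{jump}
\end{equation}
Then $I$ is locally H\"older-continuous and $I(0)=1$. The substitution
$(1+x)t=1+xs$ gives
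\[
\Im I(R(x))=(1-\alpha)(1+x)\sin\pi\alpha\int_{\frac1{1+x}}^1
\Big(\frac{1-t}{t\,((1+x)t-1)}\Big)^\alpha dt=\lambda\pi R(x)\;,
\]
that is, $\Im I(p)=\lambda\pi p$. With $\vartheta_b=\arg(b+I)$ put
\[
\Phi_b(z)=\exp\Big(\frac1\pi\int_0^\infty\!dp\,
\Big(\frac{\vartheta_b(p)}{p-z}-\frac{\vartheta_0(p)}p\Big)\Big)\;,\qquad
G_{ab}=\frac{\Phi_b(a+\ii0)}{b+I(a)}\;.
\]
The integral converges by the bound in \eqref{delta}. The argument of $\Phi_b$
is the Poisson integral of $\vartheta_b$. So $\Phi_b$ is a Pick function, it
is positive on $(-\infty,0]$, and $G>0$. Also $G_{00}=1$ and
$\Im\Phi_b(p)=\lambda\pi p\,G_{pb}$. Lemma~\ref{Nev} gives \eqref{Phi} up to a
term $\kappa z$. Positivity for $z\to-\infty$ forces $\kappa=0$ and
\eqref{ren-b}. The real part of \eqref{Phi} on the positive axis is
\eqref{ren-a}, with $\tau=\Re I$.

It remains to prove symmetry. On the quadrant $\Re z>-\frac12$, $\Im z>0$, the
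functions
\[
\ell_b(z)=\log\big(b-R(-1-z)\big)\;,\qquad r_a(z)=\frac{R'(z)}{R(z)-a}
\]
are holomorphic. The combination $\ell_br_a-\ell_0r_0$ is
$O(|z|^{-3/2}\log|z|)$ at infinity. By Cauchy's theorem, its integrals along
the two edges of the quadrant agree. We compare their imaginary parts for
$a>0$.

On the real edge the integrand is real on $(-\frac12,0)$, and it is integrable
at $0$ because $\ell_0(0)=0$. For $x>0$ we have $\ell_b(x)=\log(b+I(R(x)))$.
We substitute $p=R(x)$ and pass above the simple pole at $p=a$. The imaginary
part is then
\[
\mathrm{p.v.}\!\int_0^\infty\!dp\,\Big(\frac{\vartheta_b(p)}{p-a}
-\frac{\vartheta_0(p)}p\Big)-\pi\log|b+I(a)|=\pi\log G_{ab}\;.
\]
On the vertical edge we have $-1-z=\bar z$. With
$u_a(t)=\log(a-R(-\frac12+\ii t))$ this gives
\begin{equation}
\pi\log G_{ab}=\Im\int_0^\infty
\big(\overline{u_b}\,u_a'-\overline{u_0}\,u_0'\big)\,dt\;.
\label{vertical}
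\end{equation}
By continuity \eqref{vertical} holds for all $a,b\geq0$. It shows that $G$ is
continuously differentiable on $\Rp\times\Rp$, and that
\[
\pi\log\frac{G_{ab}}{G_{ba}}
=\Im\int_0^\infty\big(\overline{u_b}\,u_a\big)'\,dt=0\;.
\]
Indeed, $u_a(0)$ and $u_b(0)$ are real, and
$\overline{u_b}\,u_a=|u_0|^2+O(t^{-1/2}\log t)$ for $t\to\infty$.
\hfill$\square$

\subsection{Miscellaneous remarks}

\begin{enumerate}
\item By the proof of (ii),
$\Phi_b(-x)/\Phi_0(-x)=\exp(-\frac1\pi\int\frac{\delta_b(p)\,dp}{p+x})$, which
tends to $1$ for $x\to\infty$. So the two sides of \eqref{ren-b} differ by a
constant that does not depend on $b$. Hence
$(1+b)G_{0b}=1+\lambda\int(G_{pb}-G_{p0})\,dp$, and \eqref{ren-a} is exactly
the Carleman equation of \cite[Sec.~4.4]{GW} at $\Lambda=\infty$.

\item At finite cut-off, $\Phi_b$ increases on $(\Lambda^2,\infty)$ from
$-\infty$ to $\zeta>0$ and therefore has a zero there. This zero accounts for
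the homogeneous term found in \cite{GW14}. At $\Lambda=\infty$ there is no room
for it.

\item The existence proof of Sec.~\ref{sec:master} applies unchanged to the
master equation on $[0,\Lambda^2]$, with $f$ extended by zero, and its bounds
do not depend on $\Lambda$. The same compactness and continuity arguments show
that such solutions converge, along a subsequence of any sequence
$\Lambda\to\infty$, to a solution of \eqref{master}.

\item In \cite{GW} the bound \eqref{bounds} has a constant $C_\lambda$ in place
of $2\lambda$. It is exponentially large for small $\lambda$, but smaller than
$2\lambda$ for large $\lambda$. We can recover it afterwards by a variant of
the estimate used there. Let $s=\sup g$ and $P^{-2}=2\lambda(1+s)$. From
$|f'|\leq1+s$ we get $\pi\cH_p[f]\geq-2p(1+s)$, hence
$\Re I(p)\geq1-p^2/P^2$ for $p\leq P$. Splitting the integral for $g$ at $P$
and using $\int_0^1\frac{(1+x^2)\,dx}{q^2x^2+(1-x^2)^2}=\frac\pi{2q}$ for
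$q=\lambda\pi P$, we find
\[
s\leq\frac12+\frac1{\pi^2}\sqrt{\frac{2(1+s)}\lambda}\;.
\]
The constant $C_\lambda$ is chosen in \cite{GW} so that it violates this
inequality. The right hand side is concave in $s$ and positive at $0$, so
$s<C_\lambda$.
\end{enumerate}

\section{Conclusion and outlook}

The solvability of self-dual noncommutative $\phi^4_4$-theory rests on three
observations. The term on which the Ward identity is silent cancels from the
recursion. A positive solution of the planar equation defines a Pick function
of known argument. The kernel of the master equation is bounded by a quantity
which does not involve $\lambda$ and whose integral is controlled by
$\|f\|_2$. Together they give all planar correlation functions and a finite,
non-zero effective coupling constant.

Some questions are not settled here:
\begin{itemize}\itemsep0pt
\item We do not prove that the solution of the master equation is unique. By
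Theorem~\ref{Main}(ii), this would imply uniqueness of the renormalised
two-point function.
\item For $\lambda>\frac1\pi$ the master equation has a solution, but we do not
claim that \eqref{Gab} is then symmetric. The numerical results reported in
\cite{GW} indicate that it is not.
\item It remains to show that the cut-off matrix integrals themselves converge
to this solution.
\end{itemize}

\end{document}
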